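\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\W}{\mathsf W_1}
\newcommand{\Wsyn}{\mathsf W_{1,\mathrm{syn}}}
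\newcommand{\Cph}{C_{\mathrm{ph}}}
\newcommand{\tnu}{\widetilde\nu}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=4pt}

\title{\bfseries Singular-Value Decay and H\"older Continuity\\[0.2em]
for Moving-Law Mixed Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Chen, and Zheng on local
H\"older continuity of the top Lyapunov exponent for mixed
random--quasiperiodic cocycles in a finite-state Markov environment.
Near a kernel with an ergodic mixed base, stationary-value uniqueness,
and a simple top exponent, one exponential-moment estimate shows that
the expected ratio of the second singular value to the first decays
exponentially. By rank-one approximation, this ratio bounds the second
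differences of the expected logarithmic norm, so the first differences
converge exponentially fast to the exponent. A coupling then gives both
the synchronized and the ordinary Wasserstein estimate. The proof needs
no Avalanche Principle, no induction on scales, and no operator theory
on H\"older spaces, and the perturbed mixed bases need not be ergodic.
The moment argument also yields the annealed and quenched exponential
deviation theorems for this model.
\end{abstract}

\noindent\textbf{2010 Mathematics Subject Classification.}
Primary 37H15; Secondary 37A25, 60B20.\par
\vspace{0.3em}
\noindent\textbf{Keywords.}
random cocycles, Markov environments, singular values, exponential
moments, Lyapunov exponents, H\"older continuity.

\section{Introduction}\label{secintro}

The top Lyapunov exponent of a random matrix product is a limit of
finite-time averages, each of which depends regularly on the sampling
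law. The constants in these finite-time estimates grow exponentially
with time. To obtain a H\"older modulus for the exponent, one therefore
looks for finite-time quantities that approximate it with exponentially
small error. For moving-law mixed cocycles, we show by elementary means
that the increments of the expected logarithmic norm have this property.

There are two established approaches to H\"older regularity. Le Page
\cite{LePage} treated independent products through average contraction
of projective space, and Baraviera and Duarte \cite{BD} gave a shorter
proof along these lines. Goldstein and Schlag \cite{GS} combined large
deviations with the Avalanche Principle, a method made abstract by
Duarte and Klein \cite{DK}. Mixed random--quasiperiodic cocycles with a
fixed law are due to Cai, Duarte, and Klein
\cite{CDKmodel,CDKfurstenberg}. Liu, Chen, and Zheng \cite{LCZ} studied
the version in which an environment selects the law at each step.

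In that model, a state $s$ of a finite Markov chain selects a law
$\nu_s$ on pairs consisting of a torus translation and a continuous
field of $\SL_r(\RR)$ matrices. Successive samples produce a matrix
product $A_n$, whose top exponent $L_1(\nu)$ depends on the kernel
$\nu=(\nu_s)$. Suppose that a reference kernel has an ergodic mixed
base, stationary-value uniqueness (SVU), and a simple top exponent. The
main result of \cite{LCZ}, Theorem~6.8 there, gives the estimates
\begin{equation}\label{eqintro-holder}
 |L_1(\nu)-L_1(\tnu)|\le C\,\Wsyn(\nu,\tnu)^{\gamma},
 \qquad
 |L_1(\nu)-L_1(\tnu)|\le C'\,\W(\nu,\tnu)^{\gamma'}
\end{equation}
for pairs of nearby kernels with a common bound on matrices and
inverses. The first concerns fixed translation marginals and continuous
fields. The second allows the translations to vary and assumes uniformly
H\"older fields. The proof in \cite{LCZ} passes through a Furstenberg
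formula, uniform expected growth, martingale and word-chain
concentration, separate deviation bounds for norms and exterior squares,
and an iteration of the Avalanche Principle over a sequence of scales.

We prove \eqref{eqintro-holder} in Theorem~\ref{thmholder} from two
inequalities. Let $h_n=\EE\log\|A_n\|$, and let
$\tau(T)=s_2(T)/s_1(T)$ be the ratio of the two largest singular values
of $T$. Uniformly near the reference kernel,
\begin{equation}\label{eqintro-two}
 |h_{n+2}-2h_{n+1}+h_n|\le C\,\EE\,\tau(A_n),
 \qquad
 \EE\,\tau(A_n)\le Ce^{-cn}.
\end{equation}
The first inequality uses only stationarity and the matrix bounds. It
comes from the identity $\|UTV\|\,\|T\|=\|UT\|\,\|TV\|$, valid whenever
$T$ has rank one. The second follows from one compactness argument and a
Taylor expansion. Together they give $|h_{n+1}-h_n-L_1|\le Ce^{-cn}$,
and a finite-time coupling finishes the proof. No result of \cite{LCZ}
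is assumed.

The closest work in the contraction approach is recent. For a fixed
law, Cai, Duarte, and Klein \cite{CDKholder} obtain H\"older continuity
from contraction of a H\"older seminorm and a regular disintegration of
the stationary measure. For independent bundle maps with H\"older fiber
dependence, possibly unbounded, Barrientos \cite{Barrientos} uses
contraction in the projective fibers to approximate the exponent by
spherical averages, and then balances this error against a finite-time
comparison. Tall \cite{Tall} uses state-wise projective contraction and
convergent logarithmic increments to prove analyticity in Markov
transition probabilities. These theorems do not cover the setting of
\eqref{eqintro-holder}. Compared with their method, the first inequality
in \eqref{eqintro-two} removes the passage from contraction of pairs of
directions to convergence of a Markov operator on H\"older observables.
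Only the scalar sequence $\EE\,\tau(A_n)$ has to be estimated.

Our other tools are known, and we prove the forms that we use. The
compactness step follows Furstenberg and Kifer \cite{FK}. Related
statements appear in \cite{BM,BN} and \cite[Lemma~2.4]{LCZ}. The passage
from negative drift to a small exponential moment is Le Page's device,
as presented in \cite{BL}, and the identification of the phase marginal
is Furstenberg's argument for group extensions \cite{Furstenberg}. The
coupling and the final choice of scale are those of
\cite[Section~6]{LCZ}. Rank-one approximation also underlies the
Avalanche Principle. We know no reference for its use in the first
inequality of \eqref{eqintro-two}, where boundedness of the two outer
factors makes any non-cancellation hypothesis unnecessary.

Section~\ref{secsetup} describes the model and its stationary values.
Section~\ref{secmoments} proves the moment estimate and the decay of
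$\EE\,\tau(A_n)$, and Section~\ref{secholder} completes the proof of
H\"older continuity. Section~\ref{secdeviations}, which is not needed
for that proof, recovers the exponential deviation theorems of
\cite{LCZ}.

\section{Moving-law cocycles and stationary values}\label{secsetup}

We recall the definitions of \cite{LCZ} and then evaluate two growth
observables on stationary measures. The hypotheses of ergodicity and SVU
enter the H\"older theorem only through this evaluation.

\subsection{Kernels, products, and distances}

Fix $d\ge1$, $r\ge2$, and $B\ge e$, and put $M=\log B$. Norms are
Euclidean. Let $\cG_B$ be the set of pairs
$g=(a(g),A(g))\in\TT^d\times C^0(\TT^d,\SL_r(\RR))$ such that
$\|A(g)(\theta)^{\pm1}\|\le B$ for all $\theta$. It is a Polish space
under the bounded metric
\[
 d_\cG(g,\widetilde g)=d_{\TT^d}(a(g),a(\widetilde g))
       +\min\{1,\|A(g)-A(\widetilde g)\|_\infty\},
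\]
where $d_{\TT^d}$ is a compatible translation-invariant metric. For
$0<\beta\le1$, let $\mathcal K_{B,\beta,\Cph}$ consist of those
$g\in\cG_B$ for which
$\|A(g)(\theta)-A(g)(\theta')\|\le\Cph\,d_{\TT^d}(\theta,\theta')^\beta$
for all $\theta,\theta'$.

The environment is an irreducible Markov chain on a finite set $S$, with
stationary vector $\pi$. Let $P$ be its stationary law on the compact
space $\Omega=S^\ZZ$. The left shift $\Theta$ is ergodic for $P$. Write
$P_s=P(\,\cdot\mid\omega_0=s)$.

A \emph{kernel} is an element $\nu=(\nu_s)_{s\in S}$ of
$\cN_B=\Prob(\cG_B)^S$. The distance between two kernels is
\begin{equation}\label{eqdistance}
 \W(\nu,\tnu)=\inf\sum_{s\in S}\pi_s\int d_\cG\dd\Gamma_s,
\end{equation}
where each $\Gamma_s$ ranges over the couplings of $\nu_s$ and $\tnu_s$.
Since $\pi_s>0$, convergence in $\W$ is weak convergence of every
$\nu_s$. If $a_*\nu_s=a_*\tnu_s$ for all $s$, the \emph{synchronized}
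distance $\Wsyn$ is the same infimum over couplings carried by
$\{a(g)=a(\widetilde g)\}$. Such couplings exist by disintegration over
the common marginal, and $\W\le\Wsyn\le1$.

Put $\nu_\omega=\nu_{\omega_0}$. Given $\omega$, the samples
$\xi=(\xi_j)_{j\ge0}$ have law
$\PP_{\nu,\omega}=\bigotimes_{j\ge0}\nu_{\Theta^j\omega}$, with
expectation $\EE_{\nu,\omega}$. Let $\sigma$ be the shift on sample
sequences and $m$ the Haar probability on $\TT^d$. The \emph{mixed base}
is the measure-preserving system
\[
 F(\omega,\xi,\theta)=(\Theta\omega,\sigma\xi,\theta+a(\xi_0)),
 \qquad
 \dd\rho_\nu=\dd P(\omega)\dd\PP_{\nu,\omega}(\xi)\dd m(\theta).
\]
Set $C_0=A(\xi_0)(\theta)$, $C_j=C_0\circ F^j$, and
$A_n=C_{n-1}\cdots C_0$, with $A_0=I$. Define
\[
 h_n(\nu)=\int\log\|A_n\|\dd\rho_\nu,\qquad
 L_1(\nu)=\lim_{n\to\infty}\frac{h_n(\nu)}n,\qquad
 (L_1+L_2)(\nu)=\lim_{n\to\infty}\frac1n\int\log\|\wedge^2A_n\|\dd\rho_\nu.
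\]
The limits exist by subadditivity. When the mixed base is ergodic,
$L_1$ and $L_2$ are the first two Lyapunov exponents.

\subsection{Stationary values}

An element $g$ acts on $Q=\TT^d\times\PP(\RR^r)$ by
$g\cdot(\theta,\hat p)=(\theta+a(g),\widehat{A(g)(\theta)p})$. It also
acts on the compact space $X=Q\times\PP(\wedge^2\RR^r)$, through
$\wedge^2A(g)(\theta)$ in the last factor. For
$x=(\theta,\hat p,\hat w)\in X$, put
\[
 \Psi(g,x)=\log\frac{\|A(g)(\theta)p\|}{\|p\|},\qquad
 \Phi(g,x)=\log\frac{\|\wedge^2A(g)(\theta)w\|}{\|w\|}.
\]
Both functions are bounded and continuous on $\cG_B\times X$, and $\Psi$
may be regarded as a function on $\cG_B\times Q$.

\begin{definition}[Stationary-value uniqueness]\label{defSVU}
A measurable family $(\eta_\omega)$ of probabilities on $Q$ is a
\emph{stationary projective family} for $\nu$ if
$\eta_{\Theta\omega}=\int g_*\eta_\omega\dd\nu_\omega(g)$ for
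$P$-almost every $\omega$. The kernel has \emph{SVU} if every such
family satisfies
\[
 \iiint\Psi(g,y)\dd\nu_\omega(g)\dd\eta_\omega(y)\dd P(\omega)=L_1(\nu).
\]
\end{definition}

\emph{From now on, $\nu^0\in\cN_B$ is a fixed kernel with an ergodic
mixed base and SVU.} We abbreviate $\PP_{\nu^0,\omega}$,
$\EE_{\nu^0,\omega}$, and $\rho_{\nu^0}$ to $\PP_\omega$, $\EE_\omega$,
and $\rho$. The Markov operator
\[
 \sP f(\omega,x)=\int f(\Theta\omega,g\cdot x)\dd\nu^0_\omega(g)
\]
preserves $C(\Omega\times X)$, because $\nu^0_\omega$ is locally
constant in $\omega$. Call a probability $\lambda$ on $\Omega\times X$
\emph{stationary} if $\lambda\sP=\lambda$ and its marginal on $\Omega$
is $P$. For a bounded continuous $\varphi:\cG_B\times X\to\RR$, put
\[
 \bar\varphi(\omega,x)=\int\varphi(g,x)\dd\nu^0_\omega(g),\qquad
 S_n\varphi(x)=\sum_{j<n}\varphi(\xi_j,x_j),
\]
where $x_0=x$ and $x_{j+1}=\xi_j\cdot x_j$. For unit $p$ and $w$, the
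sums telescope to $S_n\Psi=\log\|A_np\|$ and
$S_n\Phi=\log\|\wedge^2A_nw\|$. Independence of the samples gives
\begin{equation}\label{eqadditive}
 \EE_\omega S_n\varphi(x)=\sum_{j<n}\sP^j\bar\varphi(\omega,x).
\end{equation}

We shall use twice the standard fact that an invariant probability
which is absolutely continuous with respect to an ergodic invariant
probability coincides with it.

\begin{lemma}[Stationary values]\label{lemvalues}
Every stationary $\lambda$ satisfies
\[
 \int\bar\Psi\dd\lambda=L_1(\nu^0),\qquad
 \int\bar\Phi\dd\lambda\le(L_1+L_2)(\nu^0).
\]
\end{lemma}

\begin{proof}
\emph{Directional growth.}
Write the projection of $\lambda$ to $\Omega\times Q$ as
$P(\mathrm d\omega)\eta_\omega(\mathrm dy)$. Test $\lambda\sP=\lambda$
on $\chi(\omega)f(y)$, with $\chi$ bounded measurable and $f\in C(Q)$.
Invariance of $P$ gives
\[
 \int\chi(\Theta\omega)\iint f(g\cdot y)\dd\nu^0_\omega(g)
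        \dd\eta_\omega(y)\dd P(\omega)
 =\int\chi(\Theta\omega)\int f\dd\eta_{\Theta\omega}\dd P(\omega).
\]
Since $\Theta$ is invertible and $C(Q)$ is separable, $(\eta_\omega)$ is
a stationary projective family. The first assertion is now SVU.

\emph{Exterior growth.}
Let $\rho'$ be the law of $(\omega,\xi,\theta)$ when $(\omega,x)$ has
law $\lambda$ and, given $(\omega,x)$, the sequence $\xi$ has law
$\PP_\omega$. The identities $\lambda\sP=\lambda$ and
$\PP_\omega=\nu^0_\omega\otimes\PP_{\Theta\omega}$ make $\rho'$
invariant under $F$. Moreover, $\rho'$ and $\rho$ have the same
$(\omega,\xi)$-marginal. The rotations
$R_\alpha(\omega,\xi,\theta)=(\omega,\xi,\theta+\alpha)$ commute with
$F$. Hence, for a ball $O$ about $0\in\TT^d$, the probability
\[
 \frac1{m(O)}\int_O(R_\alpha)_*\rho'\dd m(\alpha)
 \ \le\ \frac1{m(O)}\int_{\TT^d}(R_\alpha)_*\rho'\dd m(\alpha)
 =\frac{\rho}{m(O)}
\]
is $F$-invariant, and so equals $\rho$. Shrinking $O$ to $0$ gives
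$\rho'=\rho$. By \eqref{eqadditive},
\[
 n\int\bar\Phi\dd\lambda=\int\EE_\omega S_n\Phi(x)\dd\lambda(\omega,x)
 \le\int\log\|\wedge^2A_n\|\dd\rho.
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Exponential moments and singular-value decay}\label{secmoments}

If all stationary values of an observable are negative, its sums have
an exponentially decaying moment. This is witnessed by a strict
inequality at a single finite time, so it persists for nearby kernels.

\begin{proposition}[Uniform exponential moments]\label{propmoments}
Let $\varphi:\cG_B\times X\to\RR$ be bounded and continuous, with
$\int\bar\varphi\dd\lambda<0$ for every stationary $\lambda$. There are
$t\in(0,1]$, constants $C,c>0$, and a $\W$-neighborhood $\cU$ of $\nu^0$
in $\cN_B$ such that
\[
 u_n(\omega):=\sup_{\nu\in\cU}\,\max_{x\in X}\,
       \EE_{\nu,\omega}\,e^{tS_n\varphi(x)}
 \qquad\text{satisfies}\qquad
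 \int u_n\dd P\le Ce^{-cn}\quad(n\ge0).
\]
\end{proposition}

\begin{proof}
Put $K=\sup|\varphi|$ and $b_n(\omega)=\max_x\EE_\omega S_n\varphi(x)$.
The functions $b_n$ and $u_n$ depend only on
$\omega_0,\ldots,\omega_{n-1}$.

\emph{Negative drift.}
We claim that, for each $s\in S$, one has $\int b_n\dd P_s<0$ for all
large $n$. Suppose that this fails for some $s$ and infinitely many $n$.
For these $n$, choose a maximizer $x_n^*(\omega)$ depending only on
$\omega_0,\ldots,\omega_{n-1}$, and set
\begin{equation}\label{eqaverages}
 \mu_n=P_s(\mathrm d\omega)\,\delta_{x_n^*(\omega)}(\mathrm dx),
 \qquad
 \lambda_n=\frac1n\sum_{j<n}\mu_n\sP^j.
\end{equation}
By \eqref{eqadditive},
$\int\bar\varphi\dd\lambda_n=n^{-1}\int b_n\dd P_s\ge0$. Also,
$|\int(\sP f-f)\dd\lambda_n|\le2\|f\|_\infty/n$ for continuous $f$. A
weak limit point $\lambda$ on the compact space $\Omega\times X$ thus
satisfies $\lambda\sP=\lambda$ and $\int\bar\varphi\dd\lambda\ge0$. Its
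marginal on $\Omega$ is $\Theta$-invariant. This marginal is at most
$P/\pi_s$, because $\Theta^j_*P_s\le P/\pi_s$ for every $j$, so it
equals $P$. Hence $\lambda$ is stationary, contrary to the hypothesis.

\emph{One block.}
Fix $\ell\ge1$ with $\int b_\ell\dd P_s<0$ for all $s$. Since
$e^y\le1+y+y^2$ for $|y|\le1$,
\begin{equation}\label{eqtaylor}
 \max_x\EE_\omega e^{tS_\ell\varphi(x)}
 \le1+t\,b_\ell(\omega)+(t\ell K)^2
 \qquad(t>0,\ t\ell K\le1).
\end{equation}
Choose $t\in(0,1]$ so small that the left side has $P_s$-integral less
than $1$ for every $s$. For a fixed word
$(\omega_0,\ldots,\omega_{\ell-1})$, the quantity
$\EE_{\nu,\omega}e^{tS_\ell\varphi(x)}$ is the integral of one bounded
continuous function on $\cG_B^\ell\times X$ against
$\nu_{\omega_0}\otimes\cdots\otimes\nu_{\omega_{\ell-1}}\otimes\delta_x$.
It is therefore jointly continuous in $(\nu,x)$, and its maximum over
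the compact space $X$ is continuous in $\nu$. There are finitely many
words, so we can choose $\cU$ and $q\in(0,1)$ such that
\[
 \int u_\ell\dd P_s\le q\qquad(s\in S).
\]

\emph{Iteration.}
Conditioning on the first $n$ samples gives
\begin{equation}\label{eqsubmultiplicative}
 u_{n+k}(\omega)\le u_n(\omega)\,u_k(\Theta^n\omega).
\end{equation}
Given $\omega_0,\ldots,\omega_n$, the value of $u_n$ is fixed, and
$u_\ell\circ\Theta^n$ has conditional mean
$\int u_\ell\dd P_{\omega_n}\le q$ by the Markov property. Thus
$\int u_{n+\ell}\dd P\le q\int u_n\dd P$. Since $u_n\le e^{\ell K}$ for
$n<\ell$, the assertion holds with $c=\ell^{-1}\log(1/q)$ and
$C=e^{\ell K}/q$.
\end{proof}

For $T\in\GL_r(\RR)$, recall that
$\tau(T)=s_2(T)/s_1(T)=\|\wedge^2T\|/\|T\|^2\le1$.

\begin{corollary}[Decay of the singular-value ratio]\label{corratio}
If $L_1(\nu^0)>L_2(\nu^0)$, there are $C,c>0$ and a $\W$-neighborhood
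$\cU$ of $\nu^0$ in $\cN_B$ such that
\[
 \int\tau(A_n)\dd\rho_\nu\le Ce^{-cn}\qquad(\nu\in\cU,\ n\ge0).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lemvalues}, the stationary values of $\varphi=\Phi-2\Psi$
are at most $L_2(\nu^0)-L_1(\nu^0)<0$, so
Proposition~\ref{propmoments} applies. Fix a unit vector $p$ and an
orthonormal basis $w_1,\ldots,w_J$ of $\wedge^2\RR^r$. Then
\[
 \tau(A_n)\le\tau(A_n)^t
 \le\Bigl(\sqrt J\,\max_i\frac{\|\wedge^2A_nw_i\|}{\|A_np\|^2}\Bigr)^t
 \le\sqrt J\sum_{i=1}^Je^{tS_n\varphi(\theta,\hat p,\hat w_i)}.
\]
The $\rho_\nu$-integral of each summand is at most $\int u_n\dd P$.
\end{proof}

\section{Second differences and H\"older continuity}\label{secholder}

We now convert singular-value decay into an approximation of $L_1$ by
the increments
\[
 I_n(\nu)=h_{n+1}(\nu)-h_n(\nu).
\]
Comparing these increments for two kernels gives
Theorem~\ref{thmholder}.

\subsection{Rank-one approximation}

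\begin{lemma}[Three-factor inequality]\label{lemrankone}
Let $T,U,V\in\GL_r(\RR)$, with $\|U^{\pm1}\|\le B$ and
$\|V^{\pm1}\|\le B$. Then
\[
 \bigl|\log\|UTV\|-\log\|UT\|-\log\|TV\|+\log\|T\|\bigr|
 \le4B^4\,\tau(T).
\]
\end{lemma}

\begin{proof}
Write $s_i=s_i(T)$. The singular value decomposition gives unit vectors
$y,z$ such that $R=s_1yz^{\mathsf T}$ satisfies $\|T-R\|=s_2$. For
$U'\in\{I,U\}$ and $V'\in\{I,V\}$,
\[
 \log\|U'RV'\|=\log s_1+\log\|U'y\|+\log\|(V')^{\mathsf T}z\|.
\]
The alternating sum in the statement therefore vanishes when $T$ is
replaced by $R$. The numbers $\|U'TV'\|$ and $\|U'RV'\|$ are both at
least $B^{-2}s_1$, and they differ by at most $B^2s_2$. So the
replacement changes each of the four logarithms by at most $B^4s_2/s_1$.
\end{proof}

\begin{proposition}[Convergence of increments]\label{propincrements}
For every $\nu\in\cN_B$ and $n\ge0$,
\[
 |L_1(\nu)-I_n(\nu)|\le4B^4\sum_{k\ge n}\int\tau(A_k)\dd\rho_\nu.
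\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemrankone} with $T=A_k\circ F$, $U=C_{k+1}$, and
$V=C_0$. Then $UTV=A_{k+2}$, $UT=A_{k+1}\circ F$, and $TV=A_{k+1}$.
Integration against the invariant measure $\rho_\nu$ gives
\[
 |I_{k+1}-I_k|=|h_{k+2}-2h_{k+1}+h_k|\le4B^4\int\tau(A_k)\dd\rho_\nu.
\]
We may assume that the series in the statement converges. Then $I_k$
converges, and its limit is $L_1(\nu)$ because its Ces\`aro means are
$h_k/k$. Sum the last inequality over $k\ge n$.
\end{proof}

\subsection{Finite-time comparison}

\begin{lemma}[Coupling estimate]\label{lemcoupling}
Let $\nu,\tnu\in\cN_B$, and consider either of the following cases.
\begin{enumerate}
\item One has $a_*\nu_s=a_*\tnu_s$ for all $s$. Put $D=\Wsyn(\nu,\tnu)$,
$\beta=1$, and $\Cph=0$.
\item All $\nu_s$ and $\tnu_s$ are carried by
$\mathcal K_{B,\beta,\Cph}$. Put $D=\W(\nu,\tnu)$.
\end{enumerate}
If $D\le1$, then $|h_n(\nu)-h_n(\tnu)|\le(2+\Cph)B^{2n}D^\beta$ for all
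$n\ge0$.
\end{lemma}

\begin{proof}
Let $D'>D$. Choose couplings $\Gamma_s$, synchronized in case (i), whose
cost in \eqref{eqdistance} is at most $D'$. Draw $(\omega,\theta)$ from
$P\otimes m$, and then draw independent pairs $(\xi_j,\widetilde\xi_j)$
with laws $\Gamma_{\omega_j}$. The variables
$\Delta_j=d_\cG(\xi_j,\widetilde\xi_j)$ have mean at most $D'$.

Start both cocycles at the phase $\theta$. Their phases at time $j$
coincide in case (i), and are at distance at most $\sum_{i<j}\Delta_i$
in case (ii). Also,
$\|A(\xi_j)-A(\widetilde\xi_j)\|_\infty\le2B\Delta_j$. In both cases,
Jensen's inequality gives
\[
 \EE\|C_j-\widetilde C_j\|\le2BD'+\Cph(jD')^\beta.
\]
Matrices of determinant one have norm at least $1$, and $\log$ is
$1$-Lipschitz on $[1,\infty)$. Telescoping the products thus yields
\[
 \bigl|\log\|A_n\|-\log\|\widetilde A_n\|\bigr|
 \le\|A_n-\widetilde A_n\|
 \le B^{n-1}\sum_{j<n}\|C_j-\widetilde C_j\|.
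\]
Take expectations and let $D'\downarrow D$. Since $D\le D^\beta$, we get
the bound $(2+\Cph)n^2B^nD^\beta$, and $n^2\le e^n\le B^n$.
\end{proof}

\subsection{H\"older continuity}

\begin{theorem}[Local two-point H\"older continuity]\label{thmholder}
Let the environment be a finite irreducible Markov chain. Suppose that
$\nu^0\in\cN_B$ has an ergodic mixed base, SVU, and
$L_1(\nu^0)>L_2(\nu^0)$. There are $\delta,C,\gamma>0$ such that the
following statements hold for all $\nu,\tnu\in\cN_B$ at $\W$-distance
less than $\delta$ from $\nu^0$.
\begin{enumerate}
\item If $a_*\nu_s=a_*\tnu_s$ for all $s$, then
\[
 |L_1(\nu)-L_1(\tnu)|\le C\,\Wsyn(\nu,\tnu)^\gamma.
\]
\item If all $\nu_s$ and $\tnu_s$ are carried by
$\mathcal K_{B,\beta,\Cph}$, where $0<\beta\le1$ and $\Cph<\infty$, then
\[
 |L_1(\nu)-L_1(\tnu)|\le C(1+\Cph)\,\W(\nu,\tnu)^{\beta\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
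Take $\cU$ and $c$ from Corollary~\ref{corratio}, and choose
$\delta\le1/2$ so that the $\delta$-ball about $\nu^0$ lies in $\cU$. By
Proposition~\ref{propincrements}, $|L_1-I_n|\le C'e^{-cn}$ on this ball.
Use the notation of Lemma~\ref{lemcoupling}, and note that $D\le1$ in
both cases. Applying that lemma at times $n$ and $n+1$ gives
\[
 |L_1(\nu)-L_1(\tnu)|
 \le2C'e^{-cn}+2B^2(2+\Cph)\,e^{2Mn}D^\beta\qquad(n\ge0).
\]
If $D=0$, let $n\to\infty$. Otherwise, take
\[
 n=\Bigl\lfloor\frac{\beta\log(1/D)}{c+2M}\Bigr\rfloor,\qquad
 \gamma=\frac c{c+2M}.
\]
Then $e^{-cn}\le e^cD^{\beta\gamma}$ and
$e^{2Mn}D^\beta\le D^{\beta\gamma}$, which proves both estimates.
\end{proof}

\begin{remark}[Scope]
Since $\W\le\Wsyn$, Theorem~\ref{thmholder} contains both parts of
\cite[Theorem~6.8]{LCZ}. It does not require aperiodicity of the chain
or ergodicity of the perturbed mixed bases. For a nonergodic base, $L_1$
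is the mean of the pointwise top exponent. In (i), the common
translation marginals may differ from those of $\nu^0$. In (ii), the
fields of $\nu^0$ need not be H\"older. As in \cite{LCZ}, the block
length comes from compactness, so we obtain no effective value of
$\gamma$.
\end{remark}

\section{Exponential deviations}\label{secdeviations}

The moment argument also controls deviations of the growth, with no
assumption of a Lyapunov gap. Put
\[
 q_n^\nu(\omega,\varepsilon)
 =\sup_{x\in Q}\PP_{\nu,\omega}
   \bigl\{|n^{-1}S_n\Psi(x)-L_1(\nu)|>\varepsilon\bigr\}.
\]
Define $q_n^{\mathrm{op},\nu}$ in the same way, with $\log\|A_n\|$ in
place of $S_n\Psi(x)$ and the supremum taken over the phase.

\subsection{Annealed deviations in finite-state environments}

The next result contains \cite[Theorem~5.4 and Corollary~5.5]{LCZ}. Here
the supremum over kernels is inside the integral.

\begin{theorem}[Uniform annealed deviations]\label{thmannealed}
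Let $\nu^0\in\cN_B$ have an ergodic mixed base and SVU, and let
$\varepsilon>0$. There are $C,c>0$ and a $\W$-neighborhood $\cU$ of
$\nu^0$ in $\cN_B$ such that
\[
 q_n^*(\omega):=\sup_{\nu\in\cU}\max\bigl\{q_n^\nu(\omega,\varepsilon),
        q_n^{\mathrm{op},\nu}(\omega,\varepsilon)\bigr\}
 \qquad\text{satisfies}\qquad
 \int q_n^*\dd P\le Ce^{-cn}\quad(n\ge1).
\]
Moreover, $q_n^*(\omega)\le e^{-cn/2}$ for all $n\ge N(\omega)$, where
$N$ is measurable and $P\{N>n\}=O(e^{-cn/2})$.
\end{theorem}

\begin{proof}
Write $L=L_1(\nu^0)$. By Lemma~\ref{lemvalues}, all stationary values of
$\varphi_\pm=\pm(\Psi-L)-\varepsilon/3$ equal $-\varepsilon/3$. Let
$u_n^\pm$ be the functions given by Proposition~\ref{propmoments}, let
$\cU$ be the intersection of the two neighborhoods, and put
$v_n=u_n^++u_n^-$. For $\nu\in\cU$ and $x\in Q$, Markov's inequality
gives
\[
 \PP_{\nu,\omega}\{|n^{-1}S_n\Psi(x)-L|>\varepsilon/3\}\le v_n(\omega).
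\]
For an orthonormal basis $(e_i)$ of $\RR^r$, one has
$\max_i\|A_ne_i\|\le\|A_n\|\le\sqrt r\max_i\|A_ne_i\|$. Hence, for every
phase,
\[
 \PP_{\nu,\omega}\Bigl\{\bigl|n^{-1}\log\|A_n\|-L\bigr|
       >\frac\varepsilon3+\frac{\log r}{2n}\Bigr\}\le r\,v_n(\omega).
\]
Since $0\le n^{-1}\log\|A_n\|\le M$, integrating and letting
$n\to\infty$ gives $|L_1(\nu)-L|\le\varepsilon/3$ on $\cU$. It follows
that $q_n^*\le rv_n$ once $(\log r)/(2n)\le\varepsilon/3$. Increasing
$C$ covers the finitely many remaining $n$.

Finally, $P\{q_k^*>e^{-ck/2}\}\le Ce^{-ck/2}$. Let $N(\omega)$ be the
least positive integer from which on none of these events occurs. A
union bound over $k\ge n$ gives the stated tail.
\end{proof}

\subsection{Quenched deviations in ergodic environments}

Now let $\Theta$ be any invertible ergodic transformation of a standard
Borel probability space $(\Omega,P)$, and let
$\omega\mapsto\nu_\omega\in\Prob(\cG_B)$ be measurable. The definitions
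of the mixed base, $L_1$, SVU, and $q_n$ are unchanged. The condition
$g\in\cG_B$ is equivalent to $\sup_x|\Psi(g,x)|\le M$, so this is the
setting of \cite[Theorem~4.2]{LCZ}.

We use the compactness theorem for Young measures \cite{CRV} in the
following form. Every sequence of probabilities on $\Omega\times Q$ with
marginal $P$ has a subsequence converging to such a probability against
all bounded functions that are measurable in $\omega$ and continuous
in $x$.

\begin{theorem}[Quenched deviations]\label{thmquenched}
Suppose that the mixed base is ergodic and SVU holds. For every
$\varepsilon>0$, there are $c>0$ and an almost surely finite measurable
$N$ such that $q_n(\omega,\varepsilon)\le e^{-cn}$ for all
$n\ge N(\omega)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be one of the functions $\pm(\Psi-L_1)-\varepsilon$.
Define $\sP$, $K$, $b_n$, and $u_n$ as before, on $Q$ and for the single
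given kernel. Continuity in $x$ makes $b_n$ and $u_n$ measurable. The
class of test functions above contains $\bar\varphi$ and is preserved
by $\sP$.

Suppose that $\int b_n\dd P\ge0$ for all $n\ge1$. Let $x_n^*(\omega)$ be
the first point of a fixed dense sequence in $Q$ at which
$\EE_\omega S_n\varphi>b_n(\omega)-1$. Form the averages
\eqref{eqaverages} with $P$ in place of $P_s$. They have marginal $P$
and satisfy $\int\bar\varphi\dd\lambda_n\ge-1/n$. A limit point
$\lambda$ is stationary, with $\int\bar\varphi\dd\lambda\ge0$. But the
first part of the proof of Lemma~\ref{lemvalues} applies unchanged and
gives $\int\bar\varphi\dd\lambda=-\varepsilon$. Hence
$\int b_\ell\dd P<0$ for some $\ell$.

By \eqref{eqtaylor} and $\log y\le y-1$, we have
$\int\log u_\ell\dd P<0$ for small $t>0$. The sequence $\log u_n$ is
subadditive by \eqref{eqsubmultiplicative}, and $|\log u_n|\le tnK$.
Kingman's theorem \cite{Kingman} therefore gives, almost surely,
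\[
 \lim_{n\to\infty}\frac1n\log u_n
 =\inf_{n\ge1}\frac1n\int\log u_n\dd P<0.
\]
Let $u_n^\pm$ correspond to the two choices of $\varphi$. For some
deterministic $c>0$, the inequality $u_n^++u_n^-\le e^{-cn}$ holds from
a least index $N(\omega)$ on, which is measurable and almost surely
finite. Markov's inequality gives $q_n\le u_n^++u_n^-$.
\end{proof}

\end{document}
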